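\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tcA}{\widetilde{\mathcal{A}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Dm}{\mathcal{D}^-}
\newcommand{\Dperf}{\mathcal{D}^{\perf}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
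\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CEnd}{\mathcal{E}\!\mathit{nd}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title[Singular surfaces and the projection of a point]
{Derived categories of singular surfaces\\ via the projection of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Karmazyn, Kuznetsov and Shinder which, under an adherence
hypothesis, decomposes the (twisted) derived category of a surface with cyclic quotient singularities
into derived categories of local finite-dimensional algebras.

Each algebra is obtained by projecting the structure sheaf of a point to a component of the derived
category of the resolution, and the equivalence is given by the fibre at this point.
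The projection to the last component also produces the Azumaya algebra defining the twist.
We include complete proofs of their descent theorem for arbitrary rational singularities and of their
decomposition for projective toric surfaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $X$ be a projective surface with cyclic quotient singularities and let $\pi\colon Y\to X$ be its
minimal resolution. Suppose that $Y$ has a full exceptional collection of line bundles consisting of blocks
\begin{equation}\label{intro:block}
\tcA_i=\langle L,\ L(E_1),\ \dots,\ L(E_1+\dots+E_m)\rangle,\qquad 1\le i\le n,
\end{equation}
one for each chain $E_1,\dots,E_m$ contracted to a singular point, and any number with $m=0$.
Such blocks are called adherent. Karmazyn, Kuznetsov and Shinder~\cite{KKS} proved that there is then a
semiorthogonal decomposition
\begin{equation}\label{intro:main}
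\Db(X,\beta)=\langle \Db(K_1\md),\dots,\Db(K_n\md)\rangle,
\end{equation}
where the $K_i$ are local finite-dimensional algebras and $\beta\in\Br(X)$ is determined by the degrees
of the line bundles on the exceptional curves. This applies to every projective toric surface.

The purpose of this paper is to give a simpler proof. The idea is that the equivalence between the $i$-th
component and $\Db(K_i\md)$ is \emph{the fibre at a general point} $y\in Y$. On $\tcA_i$ the fibre functor
is corepresented by the projection $P_i$ of $\cO_y[-2]$ to $\tcA_i$, and we take $K_i=\End(P_i)$.
For example, over the vertex of the quadric cone $\PP(1,1,2)$ lies a $(-2)$-curve $E$, the projection of
a point is an extension of $L$ by $L(E)$, and its endomorphism algebra is $\Bbbk[z]/z^2$.

The proof in~\cite{KKS} has three parts. We describe them in turn, together with the later simplifications
known to us and the changes made here.

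\subsection{Descent}

The first part, \cite[Theorem~2.12]{KKS}, descends a decomposition of $\Db(Y)$ to a surface $X$ with
arbitrary rational singularities. It was proved, following~\cite{K21}, by first decomposing the bounded above
categories. It is now known that this can be avoided: $\pi_*$ is a Verdier localization
(\cite[Theorem~2.14]{BKS}, see also~\cite{PS}), and decompositions compatible with the kernel descend along
localizations \cite[Proposition~4.1]{KS}; see also~\cite{Arai}. We follow this route and include its short proofs.

The substantial input is that the kernel of $\pi_*$ is generated by the sheaves $\cO_E(-1)$.
In~\cite{KKS} and~\cite{Arai} this is taken from the work of Bodzenta and Bondal~\cite{BB}.
We prove it by comparing degrees of line bundles on a single curve (Lemma~\ref{lem:kernel}).
The choice of this curve by Riemann--Roch is a classical device, cf.~\cite{Artin}.

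\subsection{Adherent components}

The second part, \cite[Theorem~3.16 and Corollary~3.18]{KKS}, identifies the components. It uses the
tilting theorem of Hille and Ploog~\cite{HP}, which describes $\tcA_i$ by a quasi-hereditary algebra and
determines its simple and projective modules. This algebra is then treated as a noncommutative resolution of
$K_i$ and compared with the geometric resolution.

We need neither the tilting bundle nor the auxiliary algebra. By its definition, $P_i$ has one-dimensional
$\Ext^\bullet$ to each line bundle of the block and is orthogonal to their successive quotients.
A computation on $\PP^1$ shows that $P_i$ is filtered by these line bundles (Lemma~\ref{lem:point}), and the
equivalence follows by dimension shifting (Theorem~\ref{thm:component}).

The bundle $P_i$ itself is not new. It is a summand of the Hille--Ploog bundle (Remark~\ref{rem:kk}), and it
underlies the maximal iterated extensions of Kawamata~\cite{Kaw}, see~\cite[Section~6]{KKS}; our use of its
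filtration is in the spirit of~\cite{Kaw}. Projections of skyscraper sheaves were used by Pirozhkov~\cite{Pir}
to study admissible subcategories of smooth surfaces.

\subsection{Twisted derived categories}

The third part, \cite[Theorem~4.19]{KKS}, introduces the twist. The Azumaya algebra is obtained there from a
computation of $\Br(X)$, which relies on an exact sequence of Bright~\cite{Bright} and on the comparison with
the cohomological Brauer group. The first two parts are then repeated for twisted sheaves.

We observe that the required Azumaya algebra is $\pi_*\CEnd(P_n)$, by semiorthogonality
(Corollary~\ref{cor:main}). This is a twisted counterpart of the local freeness of $\pi_*P_n$ noted in
\cite[Proposition~6.7]{KKS}. No computation of the Brauer group is needed, and one argument covers the twisted
and untwisted cases.

\subsubsection*{Structure of the paper}

Section~\ref{sec:descent} proves Theorem~\ref{thm:descent}, whose untwisted case is \cite[Theorem~2.12]{KKS}.

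Section~\ref{sec:components} proves Theorem~\ref{thm:component} and Corollary~\ref{cor:main}, which contain
\cite[Theorem~3.16, Corollary~3.18 and Theorem~4.19]{KKS}.

Section~\ref{sec:toric} deduces Theorem~\ref{thm:toric}, which is \cite[Theorem~5.9 and Corollary~5.10]{KKS}.

We do not revisit the other results of~\cite{KKS}, on the Brauer obstruction and on reflexive generators,
nor the presentation of $K_i$ quoted there from~\cite{KK}.

\subsubsection*{Notation and conventions}

The base field $\Bbbk$ is algebraically closed of characteristic zero. Pushforwards, pullbacks, tensor products
and fibres $F|_y$ are derived, and $\tau^{\ge a}$ is the canonical truncation. Modules are finitely generated
right modules. Angle brackets denote the triangulated subcategory generated by their contents, and images of
subcategories are essential images.

Given a semiorthogonal decomposition, we write $F_i$ for the $i$-th component of an object $F$, and
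$F_{\ge i}$, $F_{<i}$, etc.\ for its projections to the spans of the indicated components. Thus there are
triangles $F_{\ge i}\to F\to F_{<i}$ and $F_{>i}\to F_{\ge i}\to F_i$.

Two general facts about a smooth projective variety $Y$ are used, only for the assertions on admissibility and
amplitude in Theorem~\ref{thm:descent}. First, by~\cite{BK} a decomposition $\Db(Y)=\langle\cB,\cC\rangle$ gives
decompositions $\langle\cC\otimes\omega_Y,\cB\rangle$ and $\langle\cC,\cB\otimes\omega_Y^{-1}\rangle$.
Second, by \cite[Proposition~2.5]{K08} the projection functors of any decomposition of $\Db(Y)$ have
{\sf finite cohomological amplitude}, i.e., they enlarge the range of nonzero cohomology sheaves by a
bounded amount.

\section{Descending a semiorthogonal decomposition}
\label{sec:descent}

In this section $X$ is a normal projective surface with rational singularities and $\pi\colon Y\to X$ is any
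resolution. We describe the kernel of a twisted pushforward functor and deduce the descent theorem.

\subsection{The twisted pushforward}
\label{subsec:pushforward}

If $Z>0$ is a divisor supported on the exceptional curves, then $H^1(\cO_Z)=0$, because $R^1\pi_*$ is right exact
and $R^1\pi_*\cO_Y=0$. Hence each irreducible exceptional curve $E$ is isomorphic to $\PP^1$, and
\begin{equation}\label{eq:rr}
Z\cdot(Z+K_Y)=-2\chi(\cO_Z)<0.
\end{equation}

A {\sf twist} is a collection of integers $b=(b_E)$ indexed by these curves. We put
\begin{equation*}
S_E:=\cO_E(b_E-1).
\end{equation*}
A nonzero vector bundle $V$ on $Y$ is {\sf of type $b$} if each $V|_E$ is a sum of copies of $\cO_E(b_E)$.
Since bundles on $\PP^1$ split, this is equivalent to $\Ext^\bullet(V,S_E)=0$ for all $E$.

Fix a bundle $V$ of type $b$ and an Azumaya algebra $\cR$ on $X$ with $\pi^*\cR\cong\CEnd(V)$.
The untwisted case is $b=0$, $V=\cO_Y$, $\cR=\cO_X$; from this case we will deduce that $\cR$ exists for every
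$V$ (Corollary~\ref{cor:azumaya}). Let $\beta$ be the Brauer class of $\cR$. We write $\Db(X,\beta)$ and
$\Dm(X,\beta)$ for the bounded and bounded above derived categories of coherent $\cR$-modules, and
$\Dperf(X,\beta)$ for the subcategory of complexes that are perfect over $\cO_X$. The functors
\begin{equation*}
q^*G:=\pi^*G\otimes_{\pi^*\cR}V,\qquad q_*F:=\pi_*(F\otimes V^\vee)
\end{equation*}
form an adjoint pair between $\Dm(X,\beta)$ and $\Dm(Y)$. We have $q^*G\otimes V^\vee\cong\pi^*G$, so the unit
$\id\to q_*q^*$ is an isomorphism by the projection formula. The fibres of $\pi$ have dimension at most one,
so there are exact sequences
\begin{equation}\label{eq:leray}
0\to R^1q_*\cH^{t-1}(F)\to\cH^t(q_*F)\to R^0q_*\cH^t(F)\to0.
\end{equation}
In particular, $q_*$ kills a complex if and only if it kills all its cohomology sheaves.

\begin{lemma}\label{lem:kernel}
The category $\cN:=\{F\in\Db(Y)\mid q_*F=0\}$ is generated by the sheaves $S_E$.
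\end{lemma}

\begin{proof}
For a sheaf $F$ on $E$, the sheaf $R^tq_*F$ is a sum of copies of $H^t(E,F(-b_E))$. So $S_E\in\cN$.
Conversely, let $N\ne0$ be a sheaf in $\cN$; it is supported on the exceptional curves. It suffices to show
that some $S_E$ is a subsheaf or a quotient of $N$. Indeed, the cokernel or kernel is then again in $\cN$, and
we conclude by induction on the sum of the lengths of $N$ at the generic points of these curves.

Let $Z>0$ be a minimal exceptional divisor whose ideal annihilates $N$. By~\eqref{eq:rr} it has a component $E$
with $E\cdot(Z+K_Y)<0$. By adjunction this means that
\begin{equation*}
e:=E\cdot(Z-E)\le1.
\end{equation*}
The image $N'$ of the natural map $N(E-Z)\to N$ is a sheaf on $E$, and it is nonzero by minimality of $Z$.
If $N''$ is the underived restriction of $N$ to $E$, we obtain a nonzero map $N''(-e)\to N'$ of sheaves on $\PP^1$.

Since $N'$ is a subsheaf of $N$, we have $R^0q_*N'=0$, so $N'$ is a sum of line bundles of degrees $\le b_E-1$.
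Since $N''$ is a quotient of $N$, we have $R^1q_*N''=0$, so $N''$ is a sum of a torsion sheaf and of line bundles
of degrees $\ge b_E-1$. If neither had $S_E$ as a summand, the degrees in $N''(-e)$ would be $\ge b_E-1$ and those
in $N'$ would be $\le b_E-2$, and the map would vanish.
\end{proof}

\begin{lemma}[cf.~{\cite[Lemma~2.4]{K21}, \cite[Theorem~2.14]{BKS}}]\label{lem:lift}
$(i)$ If $G\in\Db(X,\beta)$ is concentrated in degrees $>a$, then $G\cong q_*(\tau^{\ge a}q^*G)$.

\noindent$(ii)$ For $F,F'\in\Db(Y)$, every morphism $\varphi\colon q_*F\to q_*F'$ has the form
$q_*(f)\circ q_*(s)^{-1}$, where $F\xleftarrow{\,s\,}T\xrightarrow{\,f\,}F'$ is a diagram in $\Db(Y)$ and
$q_*(s)$ is invertible.
\end{lemma}

\begin{proof}
By~\eqref{eq:leray} the functor $q_*$ kills $\cH^t(q^*G)$ for $t<a$, so it inverts the morphism
$q^*G\to\tau^{\ge a}q^*G$. This proves~$(i)$. The counit $q^*q_*F\to F$ and the morphism $q^*q_*F\to F'$ adjoint
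to $\varphi$ are taken by $q_*$ to $\id$ and $\varphi$. For $a\ll0$ both factor through
$T:=\tau^{\ge a}q^*q_*F$, which proves~$(ii)$.
\end{proof}

\begin{lemma}[cf.~{\cite[Lemma~2.5]{KKS}}]\label{lem:perfect}
The functors $q^*$ and $q_*$ are mutually inverse equivalences between $\Dperf(X,\beta)$ and
${}^\perp\cN:=\{F\in\Db(Y)\mid\Ext^\bullet(F,\cN)=0\}$.
\end{lemma}

\begin{proof}
If $G$ is perfect, then $q^*G$ is bounded, and it lies in ${}^\perp\cN$ by adjunction.
Conversely, let $F\in{}^\perp\cN$, put $G=q_*F$, and let $C$ be the cone of the counit $q^*G\to F$.
Then $\Ext^\bullet(C,\cN)=0$ and $q_*C=0$. If $C$ were nonzero, it would map nontrivially to a shift of its top
cohomology sheaf, which lies in $\cN$. So $F\cong q^*G$. For every $y\in Y$ the fibre
$G|_{\pi(y)}\cong(F\otimes V^\vee)|_y$ is bounded. Hence the minimal free resolutions of the stalks of $G$ are
finite, and $G$ is perfect.
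\end{proof}

\begin{corollary}\label{cor:azumaya}
For any bundle $V$ of type $b$, the sheaf $\cR=\pi_*\CEnd(V)$ is an Azumaya algebra with $\pi^*\cR\cong\CEnd(V)$.
Its class $\beta(b)\in\Br(X)$ depends only on $b$, and does not change if $(b_E)$ is replaced by
$(b_E+L\cdot E)$ with $L\in\Pic(Y)$.
\end{corollary}

\begin{proof}
If $V$ and $V'$ are of type $b$, then $V'\otimes V^\vee$ is of type $0$. By the untwisted case of
Lemma~\ref{lem:perfect} it is the pullback of its pushforward, and the latter is a vector bundle because its
fibres are concentrated in degree zero. For $V'=V$ we get a locally free algebra whose fibres are matrix algebras.
For general $V'$ we get a bimodule, which is a Morita equivalence since it is one on each fibre.
For the last claim replace $V$ by $V\otimes L$.
\end{proof}

The class $\beta(b)$ is the one denoted by $\mathrm{B}(\sum b_E\delta_E)$ in \cite[Section~4.3]{KKS}.

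\subsection{Compatible decompositions}

The following notions are those of~\cite{KKS}, with a twist allowed. They do not involve $V$.

\begin{definition}
A semiorthogonal decomposition
\begin{equation}\label{eq:sod}
\Db(Y)=\langle\tcA_1,\dots,\tcA_n\rangle
\end{equation}
is {\sf compatible with $b$} if every $S_E$ lies in one of its components. We then write $D_i$ for the union of
the curves $E$ with $S_E\in\tcA_i$, and $\cN_i\subset\tcA_i$ for the subcategory generated by these $S_E$.
We say that $\pi$ is {\sf crepant along $D_i$} if $K_Y\cdot E=0$ for all $E\subset D_i$.
\end{definition}

If $\pi$ is crepant along $D_j$, then $\cN_j\otimes\omega_Y=\cN_j$. So semiorthogonality and Serre duality give
\begin{equation}\label{eq:orth}
\Ext^\bullet(\tcA_i,\cN_j)=0\qquad\text{if $j<i$, or if $j>i$ and $\pi$ is crepant along $D_j$.}
\end{equation}

\begin{theorem}\label{thm:descent}
Let~\eqref{eq:sod} be compatible with $b$, let $V$ be a bundle of type $b$, and let $\beta=\beta(b)$.
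Put $\cA_i:=q_*(\tcA_i)$ and $\cA_i^\perf:=\cA_i\cap\Dperf(X,\beta)$.

\noindent$(i)$ There is a semiorthogonal decomposition $\Db(X,\beta)=\langle\cA_1,\dots,\cA_n\rangle$, its
projection functors have finite cohomological amplitude, and $q_*$ induces equivalences
$\tcA_i/\cN_i\simeq\cA_i$.

\noindent$(ii)$ If $\pi$ is crepant along $D_j$ for all $j>i$ \textup(resp.\ $j<i$\textup), then $\cA_i$ is
right \textup(resp.\ left\textup) admissible.

\noindent$(iii)$ We have $q^*(\cA_i^\perf)\subset\langle\tcA_i,\cN_{i+1},\dots,\cN_n\rangle$.
If $\pi$ is crepant along $D_j$ for all $j>i$, then $q^*(\cA_i^\perf)\subset\tcA_i$.

\noindent$(iv)$ If $\pi$ is crepant along $D_j$ for all $j\ge2$, then
$\Dperf(X,\beta)=\langle\cA_1^\perf,\dots,\cA_n^\perf\rangle$. If it is also crepant along $D_1$, these
components are admissible.
\end{theorem}

\begin{proof}
$(i)$ The $i$-th projection functor takes each $S_E$ to itself or to zero, so by Lemma~\ref{lem:kernel} it
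takes $\cN$ to $\cN_i$. In particular, $\tcA_i\cap\cN=\cN_i$.

Let $F\in\tcA_i$ and $F'\in\tcA_j$ with $j\le i$. Represent a morphism $q_*F\to q_*F'$ by a diagram
$F\leftarrow T\to F'$ as in Lemma~\ref{lem:lift}. The cone of $T\to F$ lies in $\cN$, so $T_l\in\cN$ for
$l\ne i$. Hence $q_*$ inverts both arrows $T\leftarrow T_{\ge i}\to T_i$. By semiorthogonality the morphisms
from $T_{\ge i}$ to $F$ and $F'$ factor through $T_i$. So we may assume that $T\in\tcA_i$.

For $j<i$ this shows that $\Hom(\cA_i,\cA_j)=0$. For $j=i$ it shows that the functor
$\tcA_i/\cN_i\to\Db(X,\beta)$ is full, so its image $\cA_i$ is triangulated. This functor kills no nonzero
objects, and is therefore faithful. Indeed, if it kills a morphism $u$, then the map $v$ from the target of $u$
to its cone becomes a split monomorphism. Lift a retraction to a morphism $w$; then $wv$ is invertible and
$wvu=0$, so $u=0$.

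Finally, any $G\in\Db(X,\beta)$ is decomposed by applying $q_*$ to the decomposition of the bounded complex
$\tau^{\ge a}q^*G$ of Lemma~\ref{lem:lift}$(i)$. The resulting formula $G_i\cong q_*((\tau^{\ge a}q^*G)_i)$
bounds the amplitude, since $q^*$ is right exact and both $q_*$ and the projection functors on $Y$ have finite
amplitude.

$(ii)$ We rotate the decomposition, as in~\cite{KKS}. Under the respective assumption,
\begin{equation*}
\langle\tcA_{i+1}\otimes\omega_Y,\dots,\tcA_n\otimes\omega_Y,\tcA_1,\dots,\tcA_i\rangle
\quad\text{or}\quad
\langle\tcA_i,\dots,\tcA_n,\tcA_1\otimes\omega_Y^{-1},\dots,\tcA_{i-1}\otimes\omega_Y^{-1}\rangle
\end{equation*}
is compatible with $b$. By~$(i)$, $\cA_i$ is the last, resp.\ first, component of a decomposition.

$(iii)$ Let $F=q^*G$ with $G\in\cA_i^\perf$, so that $F\in{}^\perp\cN$. For $j\ne i$ we have $q_*F_j\cong G_j=0$,
so $F_j\in\cN_j$. Hence $\End(F_{<i})=\Hom(F,F_{<i})=0$. Under the crepancy assumption we also have
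$\End(F_{>i})=\Hom(F_{>i},F)=\Ext^2(F,F_{>i}\otimes\omega_Y)^\vee=0$.

$(iv)$ Let $F\in{}^\perp\cN$. By~\eqref{eq:orth} we have $\Ext^\bullet(F_i,\cN_j)=0$ for all $i\ne j$, and
therefore $\Ext^\bullet(F_j,\cN_j)=\Ext^\bullet(F,\cN_j)=0$ as well. So all $F_i$ lie in ${}^\perp\cN$.
By Lemma~\ref{lem:perfect} the components of a perfect complex are thus perfect. Admissibility follows by applying
this to the two decompositions in~$(ii)$.
\end{proof}

\section{Adherent components and the projection of a point}
\label{sec:components}

We keep the resolution $\pi\colon Y\to X$ and a decomposition~\eqref{eq:sod} compatible with a twist $b$.
In this section we identify the category $\cA_i$ when $\tcA_i$ has the form~\eqref{intro:block}.

\subsection{The projection of a point}

No bundle of type $b$ is assumed to exist in this subsection.

\begin{definition}[{\cite[Definition~3.6]{KKS}}]
The component $\tcA_i$ is {\sf adherent} if $D_i$ is a possibly empty chain $E_1,\dots,E_m$ with $E_p^2\le-2$,
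and $\tcA_i$ is generated by an exceptional collection of line bundles $L_0,\dots,L_m$ such that
$L_p=L_{p-1}(E_p)$ and $L_p\cdot E_p=b_{E_p}-1$ for $1\le p\le m$.
\end{definition}

Let $\tcA_i$ be adherent. Writing $S_p:=S_{E_p}$, we have exact sequences
\begin{equation}\label{eq:lls}
0\to L_{p-1}\to L_p\to S_p\to0.
\end{equation}
Since $\tcA_i$ is generated by an exceptional collection, its embedding has a left adjoint.
Choose a point $y\in Y\setminus D_i$ and let $P=P_i\in\tcA_i$ be the image of $\cO_y[-2]$ under this adjoint. Then
\begin{equation}\label{eq:fibre}
\Ext^\bullet(P,F)\cong\Ext^{\bullet+2}(\cO_y,F)\cong H^\bullet(F|_y)\qquad\text{for $F\in\tcA_i$}.
\end{equation}
In particular,
\begin{equation}\label{eq:ext-p}
\Ext^\bullet(P,L_p)=\Bbbk\ \text{ (in degree zero)},\qquad\Ext^\bullet(P,S_p)=0.
\end{equation}

\begin{lemma}\label{lem:point}
The object $P$ is a vector bundle, and there is an exact sequence
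\begin{equation}\label{eq:ppl}
0\to P'\to P\to L_0\to0,
\end{equation}
where $P'$ has a finite filtration with factors among $L_1,\dots,L_m$.
\end{lemma}

\begin{proof}
Decompose $P$ with respect to the exceptional collection $L_0,\dots,L_m$. Its components are $W_p\otimes L_p$ for
some graded vector spaces $W_p$, and $W_0^\vee=\Ext^\bullet(P,L_0)=\Bbbk$. It suffices to show, by induction
on $p$, that each $W_p$ is concentrated in degree zero.

Let $p\ge1$. For $t\le p$ the space $\Ext^\bullet(L_t,S_p)$ is the cohomology of the line bundle of degree
$(E_{t+1}+\dots+E_p)\cdot E_p$ on $\PP^1$. For $t=p$ it is $\Bbbk$. For $t<p$ the degree is at most $1+E_p^2<0$,
so the space is concentrated in degree one. Further, $S_p\in\langle L_0,\dots,L_p\rangle$, so
$\Ext^\bullet(P_{\le p},S_p)=\Ext^\bullet(P,S_p)=0$. The triangle $W_p\otimes L_p\to P_{\le p}\to P_{<p}$ now gives
\begin{equation*}
W_p^\vee\cong\Ext^{\bullet+1}(P_{<p},S_p).
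\end{equation*}
By induction $P_{<p}$ is filtered by the $L_t$ with $t<p$, so the right side is concentrated in degree zero.
\end{proof}

\subsection{The local algebra}

The main result of this section is the following.

\begin{theorem}\label{thm:component}
In the situation of Theorem~\textup{\ref{thm:descent}}, let $\tcA_i$ be adherent.

\noindent$(i)$ The algebra $K=K_i:=\End(P)$ is local, of dimension $\rk P$.

\noindent$(ii)$ The functor
\begin{equation*}
\gamma\colon\Dm(K\md)\to\Dm(X,\beta),\qquad M\mapsto q_*(M\otimes_KP)
\end{equation*}
is fully faithful and restricts to an equivalence $\Db(K\md)\simeq\cA_i$.

\noindent$(iii)$ If $\pi$ is crepant along $D_j$ for all $j>i$, then $\gamma$ restricts to an equivalence
$\Dperf(K\md)\simeq\cA_i^\perf$.
\end{theorem}

\begin{proof}
$(i)$ Consider the functor $\Phi:=\RHom(P,-)\colon\tcA_i\to\Db(K\md)$. By~\eqref{eq:lls} and~\eqref{eq:ext-p} it
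takes all $L_p$ to the same one-dimensional module, which we denote by $\Bbbk$. By Lemma~\ref{lem:point},
$\Phi(P)$ is concentrated in degree zero, so it is the free module $K$, and it is filtered by $\rk P$ copies
of $\Bbbk$. Hence $\Bbbk$ is the only simple module, $K$ is local, and $\Db(K\md)=\langle\Bbbk\rangle$.

$(ii)$ For $F\in\tcA_i$, apply $q_*$ to the counit $\Phi(F)\otimes_KP\to F$. We claim that the resulting morphism
\begin{equation*}
\varepsilon_F\colon\gamma(\Phi(F))\to q_*F
\end{equation*}
is an isomorphism. Its cone is bounded above; let $h(F)\in\mathbb{Z}\cup\{-\infty\}$ be the top degree of its
cohomology. Thus $h(F)<t$ means that $\cH^s(\varepsilon_F)$ is surjective for $s=t$ and bijective for $s>t$.
By the five lemma, $h(F)\le\max\{h(F'),h(F'')\}$ for every triangle $F'\to F\to F''$.

We have $h(P)=-\infty$ because $\Phi(P)=K$, and $h(S_p)=-\infty$ because both $\Phi$ and $q_*$ kill $S_p$.
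By~\eqref{eq:lls} all $h(L_p)$ are equal, so $h(P')\le h(L_0)$. The triangle $P\to L_0\to P'[1]$ coming
from~\eqref{eq:ppl} gives
\begin{equation*}
h(L_0)\le h(P'[1])=h(P')-1\le h(L_0)-1.
\end{equation*}
So all $h(L_p)$ equal $-\infty$, which proves the claim. In particular, $\gamma(\Bbbk)\cong q_*L_0\in\cA_i$, so
$\gamma$ maps $\Db(K\md)$ to $\cA_i$. By the claim again, it does so essentially surjectively.

It remains to prove bijectivity of the map
\begin{equation}\label{eq:ff}
\Hom(M,M')\to\Hom(\gamma M,\gamma M').
\end{equation}
For $M=K$ and $M'=\Bbbk[t]=\Phi(L_0)[t]$, adjunction and $\varepsilon_{L_0}$ identify it with the map
$\Hom(P,L_0[t])\to\Hom(q_*P,q_*L_0[t])$ given by $q_*$. This is bijective, because
$\cA_i\simeq\tcA_i/\cN_i$ and $\Ext^\bullet(P,\cN_i)=0$. Hence~\eqref{eq:ff} is bijective when $M$ is a bounded
complex of free modules and $M'$ is bounded.

The general case follows by truncation, since $\gamma$ raises the top degree of a complex by at most one.
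Represent any $M$ by a bounded above complex of free modules. If $M'$, and hence $\gamma M'$, is bounded, then
neither side of~\eqref{eq:ff} changes when the terms of $M$ of very negative degree are discarded. This proves
the equivalence $\Db(K\md)\simeq\cA_i$. If $M'$ is only bounded above, then $M'$ and $\gamma M'$ are the homotopy
limits of $\tau^{\ge a}M'$ and $\gamma(\tau^{\ge a}M')$ as $a\to-\infty$. The spaces $\Hom(M,(\tau^{\ge a}M')[t])$
are finite-dimensional, so the Milnor sequences have no $\lim^1$ terms, and~\eqref{eq:ff} is a limit of bijections.

$(iii)$ By~\eqref{eq:orth} and~\eqref{eq:ext-p} we have $P\in{}^\perp\cN$, so $\gamma(K)=q_*P$ is perfect by
Lemma~\ref{lem:perfect}. Thus $\gamma$ preserves perfect complexes. Conversely, if $\gamma M$ is perfect, then
$\Ext^\bullet(M,\Bbbk)\cong\Ext^\bullet(q^*\gamma M,L_0)$ is finite-dimensional, so the minimal free resolution
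of $M$ is finite.
\end{proof}

The inverse equivalence takes $q_*F$ to $\Phi(F)$, which by~\eqref{eq:fibre} is the fibre of $F$ at $y$.

\begin{remark}\label{rem:kk}
Let us match our definitions with those of~\cite{KKS}. There the Kalck--Karmazyn algebra is defined as $\End(\cP)$
and the functor is $q_*(-\otimes_{\End(\cP)}\cP)$, where $\cP\in\tcA_i$ is the projective cover of $L_0$ in the
abelian category of~\cite{HP} with simple objects $L_0,S_1,\dots,S_m$. Thus $\cP$ is a bundle that surjects
onto $L_0$, with $\Ext^\bullet(\cP,L_0)=\Bbbk$ and $\Ext^\bullet(\cP,S_p)=0$. By~\eqref{eq:fibre} the map
$P\to L_0$ lifts to a map $P\to\cP$. The lift induces isomorphisms on $\Ext^\bullet(-,F)$ for
$F=L_0,S_1,\dots,S_m$, hence for all $F\in\tcA_i$. So $P\cong\cP$, and our $K$ and $\gamma$ are those
of~\cite{KKS}. Explicit descriptions of $K$ can be found in~\cite{KK} and~\cite{LT}.
\end{remark}

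\subsection{The decomposition of the twisted derived category}

We can now prove~\eqref{intro:main}, including the existence of the Brauer class.

\begin{corollary}\label{cor:main}
Let~\eqref{eq:sod} be compatible with a twist $b$, and let all its components be adherent.
Then $P_n$ is a bundle of type $b$, so that the class $\beta=\beta(b)$ is defined and is represented by
$\pi_*\CEnd(P_n)$. For any bundle $V$ of type $b$ the functors of Theorem~\textup{\ref{thm:component}} give a
semiorthogonal decomposition
\begin{equation*}
\Db(X,\beta)=\langle\Db(K_1\md),\dots,\Db(K_n\md)\rangle.
\end{equation*}
If $\pi$ is crepant along $D_j$ for all $j\ge2$, it restricts to a decomposition
\begin{equation*}
\Dperf(X,\beta)=\langle\Dperf(K_1\md),\dots,\Dperf(K_n\md)\rangle.
\end{equation*}
For $b=0$ and $V=\cO_Y$ these are decompositions of $\Db(X)$ and $\Dperf(X)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:point}, $P_n$ is a nonzero vector bundle. We have $\Ext^\bullet(P_n,S_E)=0$ for $E\subset D_n$
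by~\eqref{eq:ext-p}, and for all other $E$ by semiorthogonality. So $P_n$ is of type $b$.
Now apply Corollary~\ref{cor:azumaya} and Theorems~\ref{thm:descent} and~\ref{thm:component}.
\end{proof}

\section{The case of toric surfaces}
\label{sec:toric}

Here we apply Corollary~\ref{cor:main} to the exceptional collection chosen in \cite[Section~5]{KKS}.

Let $X$ be a projective toric surface with torus-fixed points $x_1,\dots,x_n$ in cyclic order, and let
$\pi\colon Y\to X$ be its minimal resolution. The invariant curves of $Y$ form a cycle
\begin{equation}\label{eq:cycle}
E_{1,0},E_{1,1},\dots,E_{1,m_1},\ \dots,\ E_{n,0},E_{n,1},\dots,E_{n,m_n},
\end{equation}
where the $E_{i,0}$ are the strict transforms of the invariant curves of $X$, and $E_{i,1},\dots,E_{i,m_i}$ is the
chain over $x_i$. Let $\delta$ be the twist equal to $1$ on $E_{n,m_n}$ and to $0$ on the other exceptional curves;
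if $m_n=0$, then $\delta=0$.

\begin{theorem}\label{thm:toric}
The class $\beta=\beta(\delta)\in\Br(X)$ is defined, and there is a semiorthogonal decomposition
\begin{equation*}
\Db(X,\beta)=\langle\Db(K_1\md),\dots,\Db(K_n\md)\rangle,
\end{equation*}
where $K_i$ is the Kalck--Karmazyn algebra of the chain over $x_i$. If $x_2,\dots,x_n$ are Gorenstein, it restricts
to a decomposition of $\Dperf(X,\beta)$ with components $\Dperf(K_i\md)$. If $\Cl(X)$ is torsion-free, then $\beta=0$.
\end{theorem}

\begin{proof}
By \cite[Theorem~5.1]{Hille}, if $C_1,\dots,C_l$ are the invariant curves of a smooth projective toric surface in
cyclic order, then the line bundles $\cO(C_1+\dots+C_t)$, $1\le t\le l$, form a full exceptional collection.
Let $L_{i,p}$ be the line bundle of the sum of the curves in~\eqref{eq:cycle} up to and including $E_{i,p}$.
The blocks $\tcA_i=\langle L_{i,0},\dots,L_{i,m_i}\rangle$ thus form a decomposition of $\Db(Y)$. They are adherent
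for the twist whose value on $E=E_{i,p}$, $p\ge1$, is
\begin{equation*}
b_E=L_{i,p}\cdot E+1=E^2+2+\delta_E=\delta_E-K_Y\cdot E.
\end{equation*}
The term $\delta_E$ appears because $E_{n,m_n}$ meets $E_{1,0}$. Now Corollary~\ref{cor:main} applies,
$P_n\otimes\omega_Y$ is of type $\delta$, and $\beta(\delta)=\beta(b)$. The chain over a Gorenstein point consists
of $(-2)$-curves, so $\pi$ is crepant along it.

Finally, $\Cl(X)$ is the quotient of the unimodular lattice $\Pic(Y)$ by the classes of the exceptional curves,
which are linearly independent. If it is torsion-free, these classes are part of a basis. Then there is a line
bundle of type $\delta$, and so $\beta=0$.
\end{proof}

\end{document}
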